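\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The Sequential Extended BLM Approach without Auxiliary Fields\\
and Its Exact Relation to the Principle of Maximum Conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Principle of Maximum Conformality (PMC) and the sequential extended BLM (seBLM) approach both set renormalization scales by absorbing $\{\beta_i\}$-terms, but they assign different coefficients to those terms. The seBLM coefficients have so far required a recomputation with auxiliary fermions, and the modified seBLM avoids this only by using the PMC coefficients in their place. In this paper we obtain the seBLM coefficients themselves. For observables generated by gluon exchange along one color line, we show that at every order the coefficients that fix the first seBLM scale follow from the leading-$n_f$ series and one process-independent series, which is determined by the QED vacuum polarization. We calculate that series through $\alpha_s^5$. This gives the four previously unknown leading coefficients of order $\alpha_s^5$ for the Adler function, $R_{e^+e^-}$ and the Bjorken sum rule. We then find the exact relation between the two approaches. Through $\alpha_s^3$ they differ by a universal change of scheme. At $\alpha_s^4$ they differ in addition by one scheme-independent number per observable, which is $0$ for the static potential, $-4/3$ for the Adler function and $-2$ for the scalar correlator. Since these numbers are unequal, no scheme allows the PMC degeneracy relations to hold at four loops with conformal coefficients that are independent of the sea fermions, even after the light-by-light terms are removed.
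\end{abstract}

\maketitle

\section{Introduction}

A truncated perturbative QCD (pQCD) series depends on the renormalization scale, although the observable it represents does not. The Brodsky-Lepage-Mackenzie (BLM) approach~\cite{BLM} fixes the scale by absorbing the terms that come from the running of the coupling. At next-to-leading order the $n_f$-dependence identifies these terms. At higher orders several products of the coefficients $\beta_i$ share the same power of $n_f$, and a further rule is needed.

The PMC~\cite{BMW,Bi} takes this rule from the renormalization group (RG). It imposes degeneracy relations among the $\{\beta_i\}$-terms of different orders, and the remaining coefficients are interpreted as those of a conformal theory. The seBLM~\cite{seBLM,Mik17} instead adds auxiliary fermions until the $\beta_i$ can be varied independently. This defines every coefficient, at the price of a new calculation for each process and each order.

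Ma, Wu, Ma, Brodsky and Mojaza~\cite{Ma} compared the two approaches. They proposed a modified seBLM (MseBLM), which applies the seBLM scale-setting steps to the PMC coefficients, and found that it agrees numerically with the PMC for $R_{e^+e^-}$ at four loops.\footnote{As in Ref.~\cite{Ma}, ``$n$-loop'' refers to the term of order $\alpha_s^n$ in an observable.} The MseBLM needs no auxiliary fields, but it does not reproduce the seBLM. Two questions therefore remained: whether the seBLM coefficients can be found without auxiliary fields, and whether their difference from the PMC coefficients is more than a convention.

Chetyrkin~\cite{Che22} has since computed the Adler function and the Bjorken sum rule at four loops with arbitrary fermion representations. From these results Baikov and Mikhailov~\cite{BM22} extracted all the four-loop seBLM coefficients. At five loops they listed the known $\beta_0^4$-terms and predicted four sums of Adler and Bjorken coefficients. Mikhailov~\cite{Mik24} associated the coefficients with the highest equivalent $\beta_0$-power with the dressing of a single gluon line. He recovered the three-loop coefficients of these two quantities from ordinary QCD diagrams, checked some of the four-loop ones, and singled out the five leading five-loop coefficients as the next to be calculated. A third decomposition~\cite{CK,GKM} reaches some five-loop coefficients by assuming an expansion in powers of the $\beta$-function, but its values disagree with the seBLM ones already at three loops. The competing decompositions are reviewed in Ref.~\cite{KM26}.

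In this paper we address both questions, with the following results.
\begin{itemize}
\item The leading seBLM coefficients, and hence the first seBLM scale, are given at all orders by Eq.~(\ref{leading}), with no auxiliary-field calculation of the process. We evaluate them through five loops.
\item All seBLM coefficients follow from the ordinary $n_f$-series through three loops. At four loops exactly one more number, $\kappa$, is needed.
\item The PMC and seBLM $\beta$-patterns are related by a universal change of scheme through three loops. At four loops no scheme relates them, because $\kappa$ depends on the observable.
\end{itemize}

The first result builds on the insertion of vacuum polarization into a lowest-order gluon line~\cite{Neubert,BBB}, which Ball, Beneke and Braun carried to the two-loop polarization. Dressed skeleton expansions were related to conformal coefficients by Brodsky, Gardi, Grunberg and Rathsman~\cite{BGGR}, who noted the difficulty caused by fermion loops attached to three gluons. The closest precedent for the third result is the conjectured matter independence of the cusp anomalous dimension~\cite{GHKM}, which fails for two four-loop color structures~\cite{BGHS}. That failure does not decide the present question: one of those structures is of light-by-light type, and the other can be absorbed in a $\beta_0$-term, which the PMC allows.

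In Sec.~II we define the two $\beta$-patterns and derive the leading seBLM coefficients. Section~III compares the two approaches. Numerical results are given in Sec.~IV, and a summary in Sec.~V. The appendices contain the four-loop polarization function and the input for $\kappa$.

\section{BLM-like scale settings without auxiliary fields}

We write an observable as $r_0+r_1\varrho$, with
\begin{equation}
\varrho=a+\sum_{n\ge2}r_n a^n ,\qquad a=\frac{\alpha_s(Q)}{4\pi},
\end{equation}
in the $\overline{\rm MS}$-scheme. The running of the coupling is described by
\begin{equation}
\D\equiv-\frac{d}{d\ln Q^2}=\B(a)\frac{\partial}{\partial a},\qquad
\B(a)=\sum_{i\ge0}\beta_i a^{i+2}.
\end{equation}
We consider massless, single-scale, RG-invariant observables with two properties.
\begin{itemize}
\item[(i)] The Born term contains no gluon. The external sources couple to one color line, the probe, which has Casimir $C_F$, and $r_1\propto C_F$. All other fermion lines are closed loops, which we call the sea.
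\item[(ii)] In the Abelian limit, the sum of the graphs with a given number of photons attached to the probe stays finite when the photon propagators are multiplied by powers of $\ln(k^2/Q^2)$.
\end{itemize}
Property (ii) is the usual condition for inserting bubble chains. Examples are the non-singlet Adler function $D$, the Bjorken sum rule and the static potential. The ratio $R_{e^+e^-}$ is obtained from $D$ by applying the operator $\sin(\pi\D)/(\pi\D)$.

\subsection{An overview of the two $\beta$-patterns}

Let the sea contain $n_r$ Dirac fermions in each representation $r$, with index $T_r$ and Casimir $C_r$, and define
\begin{equation}
x_k=\sum_r n_r T_r C_r^k .
\end{equation}
The standard color reduction~\cite{color} writes $r_n$ as a polynomial in $C_F$, $C_A$ and the $x_k$, plus terms containing the symmetric tensors $d^{abc}$, $d^{abcd},\dots$. We call the latter light-by-light terms. As in Refs.~\cite{BM22,Ma}, they are not absorbed into scales, and we omit them throughout the derivations. The gauge group is generic, so the color invariants are independent variables. If $C_F$ and $C_A$ have degree one and $x_k$ has degree $k+1$, then $r_n$ is homogeneous of degree $n-1$.

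The $\beta$-function of this theory is~\cite{Zoller}
\begin{align}
\beta_0&=\tfrac{11}{3}C_A-\tfrac43x_0,\qquad
\beta_1=\tfrac{34}{3}C_A^2-\tfrac{20}{3}C_Ax_0-4x_1,\nonumber\\
\beta_2&=\tfrac{2857}{54}C_A^3-\tfrac{1415}{27}C_A^2x_0+\tfrac{158}{27}C_Ax_0^2-\tfrac{205}{9}C_Ax_1+\tfrac{44}{9}x_0x_1+2x_2,\label{betas}\\
\beta_3\big|_{C_A=0}&=46x_3+\left(\tfrac{184}{3}-64\zeta_3\right)x_1^2-\left(\tfrac{304}{27}+\tfrac{128}{9}\zeta_3\right)x_0x_2+\tfrac{1232}{243}x_0^2x_1 .\nonumber
\end{align}
The seBLM solves these equations successively for $x_0,x_1,\dots$ and substitutes the solution into $r_n$~\cite{Mik17,BM22}:
\begin{equation}
r_n=\sum_{n_0,n_1,\dots} r_n[n_0,n_1,\dots]\,\beta_0^{n_0}\beta_1^{n_1}\cdots . \label{sepattern}
\end{equation}
This definition requires that $x_k$ occur in $\beta_k$ with a nonzero coefficient for $k\le n-2$. Our all-orders statements refer to the orders at which this holds, and Eq.~(\ref{betas}) shows that it holds for all our explicit results. From now on the $\beta_i$ are treated as independent variables.

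The coefficient $r_n[n_0,n_1,\dots]$ is homogeneous in $C_F$ and $C_A$ of degree $n-1-\sum_i(i+1)n_i$. We call it \emph{leading} if this degree is zero. The leading coefficients are pure numbers, and they are the ones absorbed into the first seBLM scale. Among them,
\begin{equation}
t_j\equiv r_{j+1}[j],\qquad t_0=1,
\end{equation}
is known from ordinary QCD, since $r_{j+1}=(-4T_Fn_f/3)^jt_j+{\cal O}(n_f^{j-1})$. We denote the series left at $\beta_i=0$ by $F(a)=a+\sum_{n\ge2}r_n[0]a^n$.

The PMC pattern~\cite{BMW,Bi}, which is shared by the MseBLM, is
\begin{align}
\varrho={}&\sum_{k\ge1}\sum_{j\ge0}\frac{r_{k+j,j}}{j!}\,\D^ja^k \nonumber\\
={}&a+(r_{2,0}+\beta_0r_{2,1})a^2+(r_{3,0}+\beta_1r_{2,1}+2\beta_0r_{3,1}+\beta_0^2r_{3,2})a^3\nonumber\\
&+\left(r_{4,0}+\beta_2r_{2,1}+2\beta_1r_{3,1}+\tfrac52\beta_0\beta_1r_{3,2}+3\beta_0r_{4,1}+3\beta_0^2r_{4,2}+\beta_0^3r_{4,3}\right)a^4+\cdots . \label{pmcpattern}
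\end{align}
The repeated appearance of each $r_{i,j}$ is what is meant by the degeneracy relations. With a single sea representation, the $n$ powers of $n_f$ in $r_n$ fix the $n$ unknowns $r_{n,j}$. By ``PMC coefficients'' we mean this solution. For $R_{e^+e^-}$, Ref.~\cite{Ma} uses a variant in which the $n_f$-terms of the photon anomalous dimension stay in the $r_{n,0}$. Those coefficients depend on the sea from two loops on.

One operation will be used repeatedly. For $i\ge1$ let
\begin{equation}
\delta_i=\left.\left(\frac{\partial}{\partial\beta_i}-a^i\frac{\partial}{\partial\beta_0}\right)\right|_{\beta_0=\beta_1=\dots=0}.
\end{equation}
Both $\B$ and $\delta_i\B$ vanish at this point. Hence
\begin{equation}
\delta_i(\B X)=0 \label{kill}
\end{equation}
for every power series $X$ in $a$ whose coefficients are polynomials in the color invariants. In particular, $\delta_i$ annihilates every term that contains a factor produced by $\D$.

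\subsection{Determination of the leading seBLM coefficients}

Set $C_A=0$. With the light-by-light terms omitted, the sea then enters only through the polarization of the photons attached to the probe. By the Ward identity, each such photon carries the Gell-Mann--Low charge~\cite{GML}
\begin{equation}
\bar a(k)=\frac{a}{1+\Pi(k^2)} .
\end{equation}
At $k=Q$, the coefficients of $\bar a$ are polynomials in the $x_k$. We rewrite them as polynomials in the $\beta_i$, using Eq.~(\ref{betas}) at $C_A=0$, and define the process-independent series
\begin{align}
\tilde a\equiv e^{-\frac53\D}\,\bar a={}&a+w_1\beta_1a^3+(w_2\beta_2+w_{01}\beta_0\beta_1)a^4\nonumber\\
&+(w_3\beta_3+w_{11}\beta_1^2+w_{02}\beta_0\beta_2+w_{001}\beta_0^2\beta_1)a^5+\cdots . \label{atilde}
\end{align}
The $w$'s are pure numbers, and their subscripts list the $\beta_i$ they multiply. No pure power of $\beta_0$ occurs in Eq.~(\ref{atilde}). Indeed, if $\beta_i=0$ for all $i\ge1$, then $x_k=0$ for all $k\ge1$ and only the one-loop polarization remains. In that case $1/\bar a=1/a-\frac53\beta_0$, which gives $\tilde a=a$.

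The sum of the graphs with $p$ photons attached to the probe is $C_F^{p}$ times a $p$-linear functional of $\bar a(k_1),\dots,\bar a(k_p)$. This functional does not depend on the sea. We insert the Taylor expansion
\begin{equation}
\bar a(k)=\sum_{j\ge0}\frac{1}{j!}\left(\frac53-\ln\frac{k^2}{Q^2}\right)^j\D^j\tilde a(Q),
\end{equation}
of which only finitely many terms contribute at each order in $a$. By property (ii) each product of logarithms integrates to a finite number, so that
\begin{equation}
\varrho\big|_{C_A=0}=\sum_{p\ge1}C_F^{p-1}\sum_{j_1,\dots,j_p}M_{j_1\dots j_p}\prod_{l=1}^p\frac{\D^{j_l}\tilde a}{j_l!} \label{skeleton}
\end{equation}
with sea-independent numbers $M_{j_1\dots j_p}$. Applying a function of $\D$, as is needed for $R_{e^+e^-}$, preserves this form. Since the $\beta_i$ are independent, Eqs.~(\ref{sepattern}) and (\ref{skeleton}) can be compared monomial by monomial. This has two consequences.

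First, set $C_F=0$ as well. In Eq.~(\ref{sepattern}) exactly the leading coefficients survive, and in Eq.~(\ref{skeleton}) only $p=1$. The pure $\beta_0$-terms of $\D^j\tilde a$ are $j!\,\beta_0^ja^{j+1}$, so $M_j=t_j$. The leading coefficients do not depend on $C_F$ or $C_A$, and so they have the same values in the non-Abelian theory. We obtain, to all orders,
\begin{equation}
\varrho_{\rm lead}\equiv\sum_{n}a^n\!\!\sum_{\sum_i(i+1)n_i=n-1}\!\! r_n[n_0,n_1,\dots]\,\beta_0^{n_0}\beta_1^{n_1}\cdots
=\sum_{j\ge0}\frac{t_j}{j!}\,\D^j\tilde a . \label{leading}
\end{equation}
The process enters only through its leading-$n_f$ terms.

Second, Eq.~(\ref{skeleton}) has the form $F(\tilde a)+\B X$. Equation~(\ref{kill}) then gives $\delta_i\varrho=w_ia^{i+2}F'(a)$ at $C_A=0$. If $r_n[\beta_i]$ denotes the coefficient of the single factor $\beta_i$ in $r_n$, this reads
\begin{equation}
r_{n+i}[\beta_i]=r_n[1]+(n-1)\,w_i\,r_{n-1}[0]\qquad (C_A=0,\ n\ge2,\ i\ge1), \label{linear}
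\end{equation}
where $r_1[0]=1$.

\subsection{Formulas up to five loops}

The constants in Eq.~(\ref{atilde}) require the four-loop polarization function with several fermion species, which we derive in Appendix~A. With
\begin{equation}
\lambda=\tfrac1{46}\left(\tfrac{31}{3}-104\zeta_3-1960\zeta_5+2240\zeta_7\right)\approx2.427030,
\end{equation}
they are
\begin{align}
w_1&=\tfrac{35}{12}-4\zeta_3\approx-1.891561,\nonumber\\
w_2&=\tfrac{128}{9}+\tfrac{148}{3}\zeta_3-80\zeta_5\approx-9.430524,\nonumber\\
w_{01}&=-\tfrac{265}{72}-\tfrac{461}{9}\zeta_3+\tfrac{220}{3}\zeta_5\approx10.788787,\nonumber\\
w_3&=\lambda-\tfrac53\approx0.760364,\label{ws}\\
w_{11}&=\tfrac{10481}{288}-61\zeta_3-\tfrac32\zeta_4+32\zeta_3^2-\left(\tfrac{23}{6}-4\zeta_3\right)\lambda\approx10.04761,\nonumber\\
w_{02}&=\tfrac{29647}{216}+\tfrac{2338}{9}\zeta_3+2\zeta_4-400\zeta_5-\left(\tfrac{38}{9}+\tfrac{16}{3}\zeta_3\right)\lambda\approx11.10876,\nonumber\\
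w_{001}&=-\tfrac{60511}{648}-\tfrac{6803}{27}\zeta_3-\tfrac{11}{6}\zeta_4+\tfrac{1040}{3}\zeta_5+\left(\tfrac{55}{12}+\tfrac{44}{9}\zeta_3\right)\lambda\approx-13.38409 .\nonumber
\end{align}
To expand Eq.~(\ref{leading}) we use
\begin{align}
\D^2a&=2\beta_0^2a^3+5\beta_0\beta_1a^4+(6\beta_0\beta_2+3\beta_1^2)a^5+\cdots,\nonumber\\
\D^3a&=6\beta_0^3a^4+26\beta_0^2\beta_1a^5+\cdots,\nonumber
\end{align}
together with $\D a^m=ma^{m-1}\B$. Through four loops the result is
\begin{equation}
r_3[0,1]=t_1+w_1,\qquad r_4[0,0,1]=t_1+w_2,\qquad r_4[1,1]=\tfrac52t_2+3w_1t_1+w_{01}, \label{lead4}
\end{equation}
and at five loops it is
\begin{align}
r_5[0,0,0,1]&=t_1+w_3,&
r_5[0,2]&=\tfrac32t_2+3w_1t_1+w_{11},\nonumber\\
r_5[1,0,1]&=3t_2+4w_2t_1+w_{02},&
r_5[2,1]&=\tfrac{13}{3}t_3+6w_1t_2+4w_{01}t_1+w_{001}. \label{lead5}
\end{align}

Equation~(\ref{lead4}) can be tested against the auxiliary-field calculation. For the Adler function, $t_1=\frac{11}{2}-4\zeta_3$ and $t_2=\frac{302}{9}-\frac{76}{3}\zeta_3$, and we find
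\begin{equation}
r_3[0,1]=\tfrac{101}{12}-8\zeta_3,\quad
r_4[0,0,1]=\tfrac{355}{18}+\tfrac{136}{3}\zeta_3-80\zeta_5,\quad
r_4[1,1]=\tfrac{385}{3}-\tfrac{1940}{9}\zeta_3+48\zeta_3^2+\tfrac{220}{3}\zeta_5 .
\end{equation}
For the Bjorken sum rule, $t_1=2$ and $t_2=\frac{115}{18}$, and we find
\begin{equation}
r_3[0,1]=\tfrac{59}{12}-4\zeta_3,\quad
r_4[0,0,1]=\tfrac{146}{9}+\tfrac{148}{3}\zeta_3-80\zeta_5,\quad
r_4[1,1]=\tfrac{715}{24}-\tfrac{677}{9}\zeta_3+\tfrac{220}{3}\zeta_5 .
\end{equation}
After multiplication by $r_1=\pm3C_F$, all six values agree with Ref.~\cite{BM22}. At five loops, Eq.~(\ref{lead5}) gives $3C_F(\frac72-4\zeta_3)$ for the sum of the two unnormalized $\beta_3$-coefficients. This is the value predicted in Ref.~\cite{BM22} from the Crewther relation.

\subsection{Determination of the first seBLM scale}

The first seBLM scale absorbs all leading terms, so that $a(Q_1)=\varrho_{\rm lead}$. Write $\beta_i=c_i\beta_0^{i+1}$, $z=\beta_0a(Q_1)$ and
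\begin{equation}
\ln\frac{Q^2}{Q_1^2}=t_1+\eta,\qquad \eta=\Delta_{1,1}z+\Delta_{1,2}z^2+\Delta_{1,3}z^3+\cdots .
\end{equation}
We also define $\sigma_j=\sum_{l=0}^j\binom{j}{l}t_l(-t_1)^{j-l}$. Expanding Eq.~(\ref{leading}) about $Q_1$ gives the all-orders condition
\begin{equation}
a(Q_1)=\sum_{j\ge0}\frac{1}{j!}\left[\sum_{l=0}^j\binom{j}{l}\sigma_l(-\eta)^{j-l}\right]\D^j\tilde a(Q_1).
\end{equation}
With $W_5=w_3c_3+w_{11}c_1^2+w_{02}c_2+w_{001}c_1$, its terms through $z^5$ are
\begin{align}
0={}&w_1c_1z^3+(w_2c_2+w_{01}c_1)z^4+W_5z^5-\eta\left[z^2+c_1z^3+(c_2+3w_1c_1)z^4\right]\nonumber\\
&+(\sigma_2+\eta^2)\left[z^3+\tfrac52c_1z^4+\left(3c_2+\tfrac32c_1^2+6w_1c_1\right)z^5\right]
+(\sigma_3-3\sigma_2\eta)\left[z^4+\tfrac{13}{3}c_1z^5\right]+\sigma_4z^5 .
\end{align}
Solving order by order, we get
\begin{align}
\Delta_{1,1}={}&\sigma_2+w_1c_1,\nonumber\\
\Delta_{1,2}={}&\sigma_3+\tfrac32c_1\sigma_2+w_{01}c_1+w_2c_2-w_1c_1^2,\label{deltas}\\
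\Delta_{1,3}={}&\sigma_4-2\sigma_2^2+\tfrac{10}{3}c_1\sigma_3+2(c_2+w_1c_1)\sigma_2
+W_5-(w_{01}+2w_1^2)c_1^2-(w_1+w_2)c_1c_2+w_1c_1^3 .\nonumber
\end{align}
The first two lines agree with Appendix~B of Ref.~\cite{Ma} once Eq.~(\ref{lead4}) is inserted there. All three can now be evaluated from the leading-$n_f$ terms.

\section{Comparison of the PMC and the seBLM}

\subsection{A change of scheme and one remaining constant}

Through four loops, Eq.~(\ref{pmcpattern}) imposes four relations on the pattern (\ref{sepattern}). Three involve only leading coefficients, and Eq.~(\ref{lead4}) shows how they are modified. The fourth is $r_4[0,1]=r_3[1]$. To describe its modification, we define $J$ by
\begin{equation}
\frac{\delta_1\varrho}{F'(a)}=w_1a^3+Ja^4+{\cal O}(a^5),\qquad
J=r_4[0,1]-r_3[1]-2w_1r_2[0]. \label{Jdef}
\end{equation}
The quantity $J$ is linear in $C_F$ and $C_A$, and by Eq.~(\ref{linear}) it vanishes at $C_A=0$. We can therefore write
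\begin{equation}
J=C_A(J_0+\kappa),\qquad J_0=-\tfrac{67}{18}-\tfrac{1270}{9}\zeta_3+\tfrac{500}{3}\zeta_5\approx-0.524515, \label{kappadef}
\end{equation}
where $\kappa$ is a pure number. The constant $J_0$ is chosen so that $\kappa=0$ for the static potential.

Now introduce the process-independent coupling
\begin{equation}
\hat a=a+w_1\beta_1a^3+\left(w_2\beta_2+w_{01}\beta_0\beta_1+J_0C_A\beta_1\right)a^4 .
\end{equation}
If $a$ is replaced by $\hat a$ in Eq.~(\ref{pmcpattern}), the series acquires the additional terms
\begin{equation}
w_1\beta_1a^3+\left[w_2\beta_2+(w_{01}+3w_1r_{2,1})\beta_0\beta_1+(J_0C_A+2w_1r_{2,0})\beta_1\right]a^4 .
\end{equation}
These are the terms required by Eqs.~(\ref{lead4}) and (\ref{Jdef}), except for the one proportional to $\kappa$. Hence, for an arbitrary sea,
\begin{equation}
\varrho=\sum_{k,j}\frac{\hat r_{k+j,j}}{j!}\,\D^j\hat a^k+\kappa\,C_A\beta_1\hat a^4+{\cal O}(a^5), \label{main}
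\end{equation}
with the sea-independent coefficients
\begin{equation}
\hat r_{k,0}=r_k[0],\quad \hat r_{j+1,j}=t_j,\quad
\hat r_{3,1}=\tfrac12r_3[1],\quad \hat r_{4,1}=\tfrac13r_4[1],\quad \hat r_{4,2}=\tfrac13r_4[2].
\end{equation}
In the $\hat a$-scheme the seBLM coefficients thus obey the degeneracy relations through three loops, and at four loops they violate them by a single term.

\subsection{The values of $\kappa$}

Table~\ref{tabkappa} lists the coefficients that enter Eq.~(\ref{Jdef}). Those of the Adler function and the Bjorken sum rule are taken from Ref.~\cite{BM22}. The others are derived in Appendix~B from published results for the static potential, the quark mass anomalous dimension $\gamma_m$ and the light-like cusp anomalous dimension.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llcccc}
\hline
 & & $r_2[0]$ & $r_3[1]$ & $r_4[0,1]$ & $\kappa$\\
\hline
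Potential & $C_A$ & $-\frac83$ & $-\frac{959}{36}+34\zeta_3$ & $-\frac{551}{12}-\frac{772}{9}\zeta_3+\frac{500}{3}\zeta_5$ & $0$\\
\hline
Cusp & $C_A$ & $\frac43-2\zeta_2$ & $-\frac{319}{36}-\frac{20}{3}\zeta_2+34\zeta_3$ & $-\frac{173}{36}-\frac{55}{3}\zeta_2-\frac{1060}{9}\zeta_3+16\zeta_2\zeta_3+\frac{500}{3}\zeta_5$ & $0$\\
\hline
Adler & $C_A$ & $\frac13$ & $-\frac34+\frac{80}{3}\zeta_3-\frac{40}{3}\zeta_5$ & $-\frac{139}{36}-\frac{1054}{9}\zeta_3+\frac{460}{3}\zeta_5$ & $-\frac43$\\
 & $C_F$ & $-\frac12$ & $-18-52\zeta_3+80\zeta_5$ & $-\frac{251}{12}-48\zeta_3+80\zeta_5$ & \\
\hline
Bjorken & $C_A$ & $\frac13$ & $-\frac{215}{36}+32\zeta_3-\frac{40}{3}\zeta_5$ & $-\frac{109}{12}-\frac{1006}{9}\zeta_3+\frac{460}{3}\zeta_5$ & $-\frac43$\\
 & $C_F$ & $-\frac72$ & $-\frac{166}{9}+\frac{16}{3}\zeta_3$ & $-\frac{1399}{36}+\frac{100}{3}\zeta_3$ & \\
\hline
$\gamma_m$ & $C_A$ & $\frac73$ & $-\frac{233}{36}+32\zeta_3$ & $\frac{17}{12}-\frac{1150}{9}\zeta_3+\frac{500}{3}\zeta_5$ & $-2$\\
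 & $C_F$ & $\frac12$ & $\frac14$ & $\frac{19}{6}-4\zeta_3$ & \\
\hline
\end{tabular}
\caption{The parts of three seBLM coefficients that multiply $C_A$ and $C_F$, and the resulting $\kappa$. The first two quantities have no $C_F$-part.}
\label{tabkappa}
\end{table}

In every case the $C_F$-part of $J$ cancels, and the transcendental terms of the $C_A$-part are those of $J_0$. The latter agreement was not imposed, and it is a check across independent multi-loop calculations. What remains is
\begin{equation}
\kappa_V=\kappa_{\rm cusp}=0,\qquad \kappa_D=\kappa_{\rm Bj}=-\tfrac43,\qquad \kappa_{\gamma_m}=-2 . \label{kappas}
\end{equation}
The equality $\kappa_D=\kappa_{\rm Bj}$ is required by the Crewther relation with a factorized $\beta$-function~\cite{BK,Che22}. The equality $\kappa_V=\kappa_{\rm cusp}$ is in line with the findings of Ref.~\cite{BGHS}.

By Eq.~(\ref{kill}), series that differ by a term $\B X$ have the same $F$ and the same $J$. Therefore $R_{e^+e^-}$ has $\kappa=-4/3$. The same remark turns $\gamma_m$ into an observable. Let $m^2(Q)S(a)$ be the RG-invariant Adler function of the scalar correlator, whose timelike counterpart governs $H\to b\bar b$. Then
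\begin{equation}
\varrho_S\equiv\frac{1}{6C_F}\,\D\ln\left[m^2S\right]=\frac{\gamma_m}{3C_F}+\frac{\B\,S'}{6C_FS}
\end{equation}
is scheme independent and has $\kappa_S=-2$.

\subsection{Inequivalence at four loops}

We now show that the last term of Eq.~(\ref{main}) cannot be removed by a better choice of scheme. Let
\begin{equation}
a_*=a+s_2a^2+s_3a^3+\cdots
\end{equation}
be any coupling whose coefficients are polynomials in the color invariants, including those of the sea. Suppose that
\begin{equation}
\varrho=G(a_*)+\B X+{\cal O}(a^5), \label{general}
\end{equation}
where the series $G$ does not depend on the sea and $X$ is arbitrary. The PMC pattern in the $a_*$-scheme has this form whenever its conformal coefficients $r_{k,0}$ are sea independent, because every term with $j\ge1$ contains a factor $\B$.

Let $a_*^{(0)}(a)$ be the value of $a_*$ at $\beta_i=0$. Equations~(\ref{general}) and (\ref{kill}) give $F=G(a_*^{(0)})$ and $\delta_1\varrho=G'(a_*^{(0)})\,\delta_1a_*$, both up to ${\cal O}(a^5)$. Since $\delta_1\varrho={\cal O}(a^3)$, it follows that
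\begin{equation}
\frac{\delta_1\varrho}{F'(a)}=\frac{\delta_1a_*}{\partial a_*^{(0)}/\partial a}+{\cal O}(a^5). \label{nogo}
\end{equation}
The right-hand side does not depend on the observable. By Eq.~(\ref{Jdef}), two observables that satisfy Eq.~(\ref{general}) in the same scheme must have the same $\kappa$. Conversely, if they have the same $\kappa$, then Eq.~(\ref{main}) gives the PMC pattern for both in the scheme $a_*=\hat a+\kappa C_A\beta_1\hat a^4$.

\emph{Two observables therefore admit the four-loop PMC pattern with sea-independent conformal coefficients in a common scheme if and only if their values of $\kappa$ coincide.} By Eq.~(\ref{kappas}), this fails for every pair chosen from the static potential, the Adler function and the scalar correlator. The pair $(D,\varrho_S)$ alone suffices, so the conclusion does not rely on the infrared-sensitive potential.

The argument uses only Eq.~(\ref{general}), and so it applies equally to the MseBLM and to the expansion in powers of the $\beta$-function of Refs.~\cite{CK,GKM}. It also excludes a four-loop dressed skeleton expansion with a universal coupling and sea-independent kernels, because such an expansion has the form (\ref{skeleton}). The light-by-light terms play no role in any of these statements.

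\subsection{The seBLM coefficients from the $n_f$-series}

Consider now a single sea representation with Casimir $C_S$, so that $x_k=C_S^kx_0$. Ordinary QCD has $C_S=C_F$. Eliminating $x_0$ from Eq.~(\ref{betas}) gives $\beta_1=u_0+u_1\beta_0$ and $\beta_2=v_0+v_1\beta_0+v_2\beta_0^2$, with
\begin{gather}
u_0=-C_A(7C_A+11C_S),\qquad u_1=5C_A+3C_S,\qquad v_2=\tfrac{79}{24}C_A+\tfrac{11}{4}C_S,\nonumber\\
v_0=C_A\left(\tfrac{11}{2}C_S^2-\tfrac{77}{3}C_AC_S-\tfrac{1127}{24}C_A^2\right),\qquad
v_1=\tfrac{91}{6}C_A^2-\tfrac{37}{12}C_AC_S-\tfrac32C_S^2 .
\end{gather}
We equate Eqs.~(\ref{sepattern}) and (\ref{pmcpattern}), insert Eqs.~(\ref{lead4}) and (\ref{Jdef}), and compare powers of $\beta_0$. This gives $t_j=r_{j+1,j}$, $r_2[0]=r_{2,0}$ and
\begin{align}
r_3[1]&=2r_{3,1}-w_1u_1,& r_3[0]&=r_{3,0}-w_1u_0,\label{dict3}\\
r_4[0,1]&=2r_{3,1}+W,& r_4[2]&=3r_{4,2}-Uu_1-w_2v_2,\nonumber\\
r_4[1]&=3r_{4,1}-Uu_0-w_2v_1-Wu_1,& r_4[0]&=r_{4,0}-w_2v_0-Wu_0,\label{dict4}
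\end{align}
where
\begin{equation}
U=3w_1t_1+w_{01},\qquad W=w_1(2r_{2,0}-u_1)+C_A(J_0+\kappa).
\end{equation}
Equation~(\ref{dict3}) removes the need for auxiliary fields at three loops for every observable in our class. It extends the reconstruction of Ref.~\cite{Mik24}, since the process-dependent input used there is replaced by the universal number $w_1$. At four loops $\kappa$ is the only additional input. It cannot be read off from the $n_f$-series of a quark observable, in which the structures $C_Ax_1$ and $C_AC_Fx_0$ coincide.

These relations also give the effect on commensurate scale relations~\cite{BL}. For the PMC conformal series $F_{\rm PMC}(a)=\sum_kr_{k,0}a^k$, they are equivalent to
\begin{gather}
F_{\rm PMC}(a)=F(g(a))+\kappa C_Au_0a^4+{\cal O}(a^5),\nonumber\\
g(a)=a+w_1u_0a^3+\left[w_2v_0+(J_0C_A-w_1u_1)u_0\right]a^4 .
\end{gather}
The function $g$ is universal, so it drops out when $a$ is eliminated between two observables. Write the resulting conformal relation as $\varrho_{\rm II}=\varrho_{\rm I}+h_2\varrho_{\rm I}^2+h_3\varrho_{\rm I}^3+h_4\varrho_{\rm I}^4$. Then $h_2$ and $h_3$ are the same in the two approaches, while
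\begin{equation}
h_4^{\rm PMC}-h_4^{\rm seBLM}=(\kappa_{\rm I}-\kappa_{\rm II})\,C_A^2\,(7C_A+11C_S). \label{h4}
\end{equation}
Since $h_4^{\rm seBLM}$ is sea independent, $h_4^{\rm PMC}$ depends on the representation of the fermions whose effects were to be absorbed into the scales. This does not make the PMC rearrangement of a given QCD series incorrect. It means that from four loops on its coefficients are specific to that theory, and are not those of the series at $\beta_i=0$.

\section{Numerical results for $R_{e^+e^-}$ and related observables}

The numbers in this section are evaluations of the formulas above for $SU(3)$. For this group $u_0=-107$, $u_1=19$, $v_0=-37117/24$, $v_1=243/2$ and $v_2=325/24$.

\subsection{A comparison at four loops}

Table~\ref{tabdict} applies Eqs.~(\ref{dict3}) and (\ref{dict4}) to the Adler function. The input is the ordinary $n_f$-series~\cite{BCK10,BCKR} and $\kappa=-4/3$. The output reproduces the auxiliary-field values~\cite{BM22,Mik24}. The value of $r_4[0,1]$ is not a test, since it was used to find $\kappa$.

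\begin{table}[htb]
\begin{tabular}{lcccccc}
\hline
Term & $\beta_0a^3$ & $a^3$ & $\beta_1a^4$ & $\beta_0^2a^4$ & $\beta_0a^4$ & $a^4$\\
\hline
PMC & ~$19.76$~ & ~$-371.56$~ & ~$19.76$~ & ~$41.31$~ & ~$-1464.8$~ & ~$5194.1$~\\
seBLM & $55.70$ & $-573.96$ & $48.87$ & $38.62$ & $-137.6$ & $-6276.4$\\
\hline
\end{tabular}
\caption{Non-leading coefficients of the normalized non-singlet Adler function in the $\overline{\rm MS}$-scheme. The $n_f$-dependent light-by-light term is left out, and the $n_f$-independent one is kept in the last column.}
\label{tabdict}
\end{table}

The two four-loop conformal coefficients have opposite signs and differ by about $11470$. Almost all of this difference is the change of scheme $g(a)$. The $\kappa$-term contributes $\kappa C_Au_0=428$. By Eq.~(\ref{h4}), this is the amount by which the two approaches disagree on $h_4$ when $D$ or $R_{e^+e^-}$ is related to the static potential. It equals $107/16$ if the effective charges are normalized to $\alpha_s/\pi$.

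\subsection{The leading coefficients at five loops}

The generating functions $T(u)=\sum_jt_ju^j/j!$ are known~\cite{Beneke,Broadhurst,BK}:
\begin{equation}
T_D=\frac{32\,e^{5u/3}}{3(2-u)}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-u)^2]^2},\qquad
T_R=\frac{\sin\pi u}{\pi u}\,T_D,\qquad
T_{\rm Bj}=\frac{e^{5u/3}(1+u/3)}{(1-u^2)(1-u^2/4)} .
\end{equation}
Inserting them in Eq.~(\ref{lead5}) gives Table~\ref{tabfive}.

\begin{table}[htb]
\begin{tabular}{lcccccccc}
\hline
 & $t_1$ & $t_2$ & $t_3$ & $r_5[4]=t_4$ & $r_5[2,1]$ & $r_5[0,2]$ & $r_5[1,0,1]$ & $r_5[0,0,0,1]$\\
\hline
$D$ & ~$0.6918$~ & ~$3.1034$~ & ~$2.1800$~ & $30.740$ & ~$-9.306$~ & ~$10.777$~ & $-5.676$ & $1.452$\\
$R_{e^+e^-}$ & $0.6918$ & $-0.1864$ & $-4.6475$ & $-11.038$ & $-1.554$ & $5.842$ & $-15.546$ & $1.452$\\
Bjorken & $2$ & $6.3889$ & $22.4074$ & $103.722$ & $97.515$ & $8.282$ & $-45.169$ & $2.760$\\
\hline
\end{tabular}
\caption{The leading five-loop seBLM coefficients. The last four columns are new.}
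\label{tabfive}
\end{table}

For $n_f=3$, the leading terms of $r_5$ sum to $27.8\,\beta_0^4$ for the Adler function and $151.1\,\beta_0^4$ for the Bjorken sum rule. These are the sums that enter the $\beta_0$-dominance conjecture of Ref.~\cite{Mik24}; they are not the complete coefficients. Equation~(\ref{linear}) supplies two more Abelian terms of the Adler function. With the lower-order coefficients of Ref.~\cite{BM22}, they are
\begin{align}
r_5[0,0,1]\big|_{C_A=0}&=C_F\left(-\tfrac{290}{9}-\tfrac{304}{3}\zeta_3+160\zeta_5\right),\nonumber\\
r_5[0,1]\big|_{C_A=0}&=C_F^2\left(-\tfrac{1401}{8}+152\zeta_3+1640\zeta_5-1680\zeta_7\right).
\end{align}

Finally, we evaluate the first scale of $R_{e^+e^-}$ for $n_f=5$. Here $c_1=0.657845$, $c_2=0.401455$ and $c_3=1.39693$, where the full QCD $\beta_3$ is used. Equation~(\ref{deltas}) gives
\begin{equation}
\ln\frac{Q^2}{Q_1^2}=0.6918-1.9093\,z-0.1247\,z^2-11.30\,z^3+{\cal O}(z^4).
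\end{equation}
At $Q=31.6$ GeV, the value $4a(Q_1)=0.04721$ of Ref.~\cite{Ma} corresponds to $z=0.0905$. Keeping two, three and four terms of the series gives
\begin{equation}
Q_1=24.38\ {\rm GeV},\qquad 24.39\ {\rm GeV},\qquad 24.49\ {\rm GeV}.
\end{equation}
The variation of $z$ over this range changes $Q_1$ by less than $0.01$ GeV. The first value is the three-loop scale that Ref.~\cite{Ma} obtained with gluinos. The last is the five-loop scale, which is thus fixed although the five-loop $R_{e^+e^-}$ is unknown.

\section{Summary}

We have determined seBLM coefficients from ordinary QCD and QED results, without replacing them by those of the PMC. The leading coefficients and the first scale follow at all orders from the leading-$n_f$ series and the Gell-Mann--Low charge, and we have given them in closed form through five loops. The remaining coefficients follow from the $n_f$-series through three loops, and at four loops from the $n_f$-series and one number $\kappa$.

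The same number settles the comparison with the PMC. Through three loops the two $\beta$-patterns differ by a universal change of scheme, and they give the same conformal relations between observables. At four loops $\kappa$ takes the values $0$, $-4/3$ and $-2$ for the static potential, the Adler function and the scalar correlator. No scheme then reconciles the two patterns, and their conformal relations differ by the amount in Eq.~(\ref{h4}).

We have not determined the non-leading five-loop coefficients beyond the Abelian terms of Eq.~(\ref{linear}). We have also obtained $\kappa$ from existing four-loop calculations, and have not explained why it is rational. A direct calculation of $\kappa$ would make the four-loop seBLM independent of auxiliary fields for any observable in our class.

\appendix

\section{The Abelian polarization function up to four loops}

Without light-by-light terms, the $\overline{\rm MS}$ result at $k=Q$ is $1/\bar a=1/a+P_0+P_1a+P_2a^2+P_3a^3+\cdots$, where
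\begin{align}
P_0&=\tfrac{20}{9}x_0,\qquad P_1=\left(\tfrac{55}{3}-16\zeta_3\right)x_1,\nonumber\\
P_2&=\left(-\tfrac{286}{9}-\tfrac{296}{3}\zeta_3+160\zeta_5\right)x_2+\left(-\tfrac{7402}{81}+\tfrac{608}{9}\zeta_3\right)x_0x_1,\label{Ps}\\
P_3&=-46\lambda\,x_3+\left(\tfrac{393026}{729}-\tfrac{25888}{81}\zeta_3-\tfrac{1280}{9}\zeta_5\right)x_0^2x_1+Y_{11}x_1^2+Y_{02}x_0x_2 .\nonumber
\end{align}
The explicit coefficients are those of Eqs.~(3.2)--(3.5) of Ref.~\cite{BCKR}, rewritten for $a=\alpha_s/4\pi$. With one species, $x_1^2$ and $x_0x_2$ coincide, so that reference gives only the sum
\begin{equation}
Y_{11}+Y_{02}=-\tfrac{7505}{162}+\tfrac{49696}{27}\zeta_3-256\zeta_3^2+\tfrac{88}{3}\zeta_4-\tfrac{16000}{9}\zeta_5 . \label{Ysum}
\end{equation}
We calculate $Y_{11}$, which comes from the two-loop polarization inserted into the photon line of a two-loop graph.

Work in $4-2\epsilon$ dimensions at $Q=\mu=1$. We absorb the factor $(4\pi)^\epsilon\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$ into the bare coupling $a_0$, which gives the same renormalized results as the $\overline{\rm MS}$-scheme. The one-loop contribution to $1/\bar a$ is then $4x_0h/(3\epsilon)$, with
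\begin{equation}
h=\frac{1-\epsilon}{(1-2\epsilon/3)(1-2\epsilon)}=1+\tfrac53\epsilon+\tfrac{28}{9}\epsilon^2+\cdots .
\end{equation}
If the photon propagator of the two-loop graphs is multiplied by $(k^2)^{2\epsilon-s}$, their sum is $4x_1a_0f(\epsilon,s)/s$. The function $f$ is regular at the origin, because the subdivergences cancel~\cite{PP,Broadhurst}. We write $f=\sum f_{ij}\epsilon^is^j$ with $f_{00}=1$, and $\phi_n=f(\epsilon,n\epsilon)$.

The internal photon and the bare coupling are
\begin{equation}
\bar a(k)=a_0-\frac{4x_0h}{3\epsilon}\frac{a_0^2}{(k^2)^{\epsilon}}-\frac{2x_1\phi_2}{\epsilon}\frac{a_0^3}{(k^2)^{2\epsilon}}+\cdots,\qquad
a_0=a+\frac{4x_0}{3\epsilon}a^2+\frac{2x_1}{\epsilon}a^3+\cdots ,
\end{equation}
where the omitted terms of third order are proportional to $x_0^2$. The terms $x_0x_1a^2$ and $x_1^2a^3$ of the bare polarization therefore have the coefficients
\begin{equation}
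I_{01}=\frac{16}{3\epsilon^2}\left(\frac{\phi_2}{2}-\frac{h\phi_3}{3}\right),\qquad
I_{11}=\frac{4\phi_2-2\phi_2\phi_4}{\epsilon^2}.
\end{equation}
Their finite parts are the corresponding terms of Eq.~(\ref{Ps}). They involve $f$ only through second order, and three known results fix it to that order.

First, differentiating with respect to $\ln Q^2$ at $\epsilon=0$ identifies $f(0,s)$ with $e^{-5s/3}T_D(s)$. Hence
\begin{equation}
f_{01}=\tfrac{23}{6}-4\zeta_3,\qquad f_{02}=9-6\zeta_3 .
\end{equation}
Second, the exact two-loop polarization~\cite{Grozin} is, in our normalization,
\begin{align}
\phi_2&=\frac{4(1-\epsilon)}{3\epsilon^2(1-2\epsilon/3)}\left[\frac{(1-\epsilon+\epsilon^2/2)\,\Gamma_\epsilon}{(1-3\epsilon/2)(1-3\epsilon)}-\frac{1-\epsilon/2+\epsilon^2}{(1-2\epsilon)^2}\right]\nonumber\\
&=1+\left(\tfrac{55}{6}-8\zeta_3\right)\epsilon+\left(\tfrac{1711}{36}-\tfrac{76}{3}\zeta_3-12\zeta_4\right)\epsilon^2+\cdots, \label{phi2}
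\end{align}
where
\begin{equation}
\Gamma_\epsilon=\frac{\Gamma(1+2\epsilon)\Gamma^2(1-2\epsilon)}{\Gamma^2(1+\epsilon)\Gamma(1-\epsilon)\Gamma(1-3\epsilon)}=1-6\zeta_3\epsilon^3-9\zeta_4\epsilon^4+\cdots .
\end{equation}
Its linear term gives $f_{10}=3/2$. Third, the finite part of $I_{01}$ is
\begin{equation}
\tfrac{16}{3}\left[\tfrac16f_{20}-f_{02}-\tfrac59(f_{10}+3f_{01})-\tfrac{28}{27}\right].
\end{equation}
Equating it to the $x_0x_1$-term of $P_2$ gives $f_{20}=3/4$. The quadratic term of Eq.~(\ref{phi2}) then gives $f_{11}=\frac{97}{18}-\frac23\zeta_3-6\zeta_4$.

The finite part of $I_{11}$ is $-4f_{11}-24f_{02}-2(f_{10}+2f_{01})(f_{10}+4f_{01})$. Together with Eq.~(\ref{Ysum}), this yields
\begin{align}
Y_{11}&=-\tfrac{3277}{6}+\tfrac{2128}{3}\zeta_3+24\zeta_4-256\zeta_3^2,\nonumber\\
Y_{02}&=\tfrac{40487}{81}+\tfrac{30544}{27}\zeta_3+\tfrac{16}{3}\zeta_4-\tfrac{16000}{9}\zeta_5 .
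\end{align}

The poles provide checks. An $l$-loop simple pole, multiplied by $-l$, must give the corresponding term of the $\beta$-function. From $I_{01}$ we get $44/9$, and from $I_{11}$ we get $16f_{01}=\frac{184}{3}-64\zeta_3$. The $x_0^2x_1$-term of the bare polarization is $\frac{64}{9\epsilon^3}(\frac12\phi_2-\frac23h\phi_3+\frac14h^2\phi_4)$, and it gives $1232/243$, which tests $f_{20}$. All three agree with Eq.~(\ref{betas}). In addition, the $\zeta_4$-term of each $Y$ is $-3/8$ times the $\zeta_3$-term of the same structure in $\beta_3$, in line with the known pattern of even zeta values~\cite{BC18}.

It remains to change variables. At $C_A=0$, Eq.~(\ref{betas}) gives
\begin{gather}
x_0=-\tfrac34\beta_0,\qquad x_1=-\tfrac14\beta_1,\qquad x_2=\tfrac12\beta_2-\tfrac{11}{24}\beta_0\beta_1,\nonumber\\
46x_3=\beta_3-\left(\tfrac{23}{6}-4\zeta_3\right)\beta_1^2-\left(\tfrac{38}{9}+\tfrac{16}{3}\zeta_3\right)\beta_0\beta_2+\left(\tfrac{55}{12}+\tfrac{44}{9}\zeta_3\right)\beta_0^2\beta_1 .
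\end{gather}
With $\xi=5/3$, we obtain
\begin{equation}
\frac1a-\frac1{\bar a}=\xi\beta_0+e_1\beta_1a+(e_2\beta_2+e_{01}\beta_0\beta_1)a^2+(\lambda\beta_3+e_{11}\beta_1^2+e_{02}\beta_0\beta_2+e_{001}\beta_0^2\beta_1)a^3+\cdots,
\end{equation}
where
\begin{align}
e_1&=\tfrac{55}{12}-4\zeta_3,\qquad e_2=\tfrac{143}{9}+\tfrac{148}{3}\zeta_3-80\zeta_5,\qquad
e_{01}=\tfrac{185}{72}-\tfrac{521}{9}\zeta_3+\tfrac{220}{3}\zeta_5,\nonumber\\
e_{11}&=\tfrac{3277}{96}-\tfrac{133}{3}\zeta_3-\tfrac32\zeta_4+16\zeta_3^2-\left(\tfrac{23}{6}-4\zeta_3\right)\lambda,\nonumber\\
e_{02}&=\tfrac{40487}{216}+\tfrac{3818}{9}\zeta_3+2\zeta_4-\tfrac{2000}{3}\zeta_5-\left(\tfrac{38}{9}+\tfrac{16}{3}\zeta_3\right)\lambda,\\
e_{001}&=-\tfrac{20737}{216}-\tfrac{11713}{27}\zeta_3-\tfrac{11}{6}\zeta_4+\tfrac{5320}{9}\zeta_5+\left(\tfrac{55}{12}+\tfrac{44}{9}\zeta_3\right)\lambda .\nonumber
\end{align}
Since $\bar a=e^{\xi\D}\tilde a$, the coefficients of $\bar a$ are also given by Eqs.~(\ref{lead4}) and (\ref{lead5}) with $t_j=\xi^j$. Comparing the two forms, we find
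\begin{gather}
w_1=e_1-\xi,\qquad w_2=e_2-\xi,\qquad w_3=\lambda-\xi,\qquad w_{01}=e_{01}-\xi w_1-\tfrac12\xi^2,\nonumber\\
w_{11}=e_{11}+w_1^2-\xi w_1-\tfrac12\xi^2,\qquad w_{02}=e_{02}-2\xi w_2-\xi^2,\qquad
w_{001}=e_{001}-2\xi w_{01}-\xi^2w_1-\tfrac13\xi^3 .
\end{gather}
These are the values in Eq.~(\ref{ws}).

\section{The $\{\beta_i\}$-coefficients that determine $\kappa$}

The equations $\beta_0=\beta_1=0$ give $x_0=\frac{11}{4}C_A$ and $x_1=-\frac74C_A^2$. Near this point, Eq.~(\ref{betas}) gives
\begin{equation}
dx_0=-\tfrac34d\beta_0,\qquad dx_1=-\tfrac14d\beta_1+\tfrac54C_Ad\beta_0,
\end{equation}
and $d\beta_2=2dx_2-\frac{28}{3}C_Adx_1$ at fixed $x_0$. Therefore
\begin{equation}
r_2[0]=r_2,\qquad
r_3[1]=\left(-\frac34\frac{\partial}{\partial x_0}+\frac54C_A\frac{\partial}{\partial x_1}\right)r_3,\qquad
r_4[0,1]=\left(-\frac14\frac{\partial}{\partial x_1}-\frac76C_A\frac{\partial}{\partial x_2}\right)r_4, \label{extract}
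\end{equation}
with the right-hand sides evaluated at $x_0=\frac{11}{4}C_A$. Below we display only the terms on which these derivatives act.

For the static potential, exponentiation removes the Casimir of the probe from the normalized series. Every $C_F$ in the results of Refs.~\cite{Schroder,SSS} thus belongs to a sea loop, and
\begin{align}
r_2&=\tfrac{31}{9}C_A-\tfrac{20}{9}x_0,\nonumber\\
r_3&=-\left(\tfrac{1798}{81}+\tfrac{56}{3}\zeta_3\right)C_Ax_0-\left(\tfrac{55}{3}-16\zeta_3\right)x_1+\tfrac{400}{81}x_0^2+\cdots,\\
r_4&=\left(-\tfrac{71281}{162}+264\zeta_3+80\zeta_5\right)C_Ax_1+\left(\tfrac{14002}{81}-\tfrac{416}{3}\zeta_3\right)x_0x_1
+\left(\tfrac{286}{9}+\tfrac{296}{3}\zeta_3-160\zeta_5\right)x_2+\cdots .\nonumber
\end{align}
The infrared divergence of $r_4$ is proportional to $C_A^3$ and affects only $r_4[0]$.

The same argument applies to the light-like cusp anomalous dimension~\cite{MVV,HKM}, for which
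\begin{align}
r_2={}&\left(\tfrac{67}{9}-2\zeta_2\right)C_A-\tfrac{20}{9}x_0,\nonumber\\
r_3={}&\left(-\tfrac{418}{27}+\tfrac{80}{9}\zeta_2-\tfrac{56}{3}\zeta_3\right)C_Ax_0-\left(\tfrac{55}{3}-16\zeta_3\right)x_1-\tfrac{16}{27}x_0^2+\cdots,\nonumber\\
r_4={}&\left(-\tfrac{17033}{81}+\tfrac{220}{3}\zeta_2+\tfrac{1856}{9}\zeta_3-64\zeta_2\zeta_3-\tfrac{176}{5}\zeta_2^2+80\zeta_5\right)C_Ax_1\\
&+\left(\tfrac{2392}{81}-\tfrac{640}{9}\zeta_3+\tfrac{64}{5}\zeta_2^2\right)x_0x_1+\left(\tfrac{286}{9}+\tfrac{296}{3}\zeta_3-160\zeta_5\right)x_2+\cdots .\nonumber
\end{align}

For $\gamma_m/(3C_F)$, Eqs.~(3.22)--(3.25) of Ref.~\cite{CZ} give
\begin{align}
3r_2={}&\tfrac32C_F+\tfrac{97}{6}C_A-\tfrac{10}{3}x_0,\nonumber\\
3r_3={}&-\left[C_F+\left(\tfrac{556}{27}+48\zeta_3\right)C_A\right]x_0-(45-48\zeta_3)x_1-\tfrac{140}{27}x_0^2+\cdots,\nonumber\\
3r_4={}&-\left[(38-48\zeta_3)C_F+\left(\tfrac{13106}{27}-592\zeta_3+264\zeta_4-240\zeta_5\right)C_A\right]x_1\\
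&+\left(\tfrac{460}{27}-160\zeta_3+96\zeta_4\right)x_0x_1+\left(\tfrac{271}{3}+296\zeta_3-480\zeta_5\right)x_2+\cdots .\nonumber
\end{align}
Applying Eq.~(\ref{extract}) gives the entries of Table~\ref{tabkappa}. For the two anomalous dimensions we do not assume property (ii). The formulas above show directly that $r_3[0,1]-r_2[1]=w_1$ and that $J$ has no $C_F$-part.

\end{document}
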